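\documentclass[centertags,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\P{\mathbf P}
\def\A{\mathbf A}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\def\fq{\mathbf F_{q^2}}
\def\CH{\mathrm{CH}}

\begin{document}

\title[Universally trivial small Chow groups]{Hypersurfaces whose small Chow
groups\\ are universally trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth complete intersection in $\P^n$, $n\ge2$, over a field
$k$. We call $X$ \emph{$r$-trivial} when the degree map $\CH_i(X_F)\to\Z$ on
integral Chow groups is bijective for all $0\le i\le r$ and all fields
$F\supseteq k$. For $r=0$ this amounts to an integral decomposition of the
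diagonal. An $r$-trivial hypersurface of degree $d\ge3$ must have
$n\ge(r+1)d$. Our results, valid for all $d\ge3$ and $r\ge0$, are these.

\begin{theorem}\label{thmA}
If $d(d-1)\ne0$ in $k$ and $n\ge(r+1)(2d-1)$, then $\P^n_k$ contains a smooth
$r$-trivial hypersurface of degree $d$. Moreover, every smooth hypersurface of
degree $d$ over $k$ is a linear section, of codimension $(r+1)(2d-1)$, of a
smooth $r$-trivial one.
\end{theorem}

\begin{theorem}\label{thmB}
If $c\ge1$ and $n\ge(r+c)(cd-c+d)$, then $\P^n_\Q$ contains a smooth
$r$-trivial complete intersection of $c$ hypersurfaces of degree $d$.
\end{theorem}

\begin{theorem}\label{thmC}
If $k\supseteq\fq$ and $q+1=de$ with $\gcd(d,e)=1$, then the Fermat
hypersurface of degree $d$ in $\P^n_k$ is $r$-trivial if and only if
$n\ge(r+1)d$. This includes the non-degenerate Hermitian varieties.
\end{theorem}
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

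Let $X\subseteq\P^n$ be a smooth complete intersection over a field $k$. For a
field $F\supseteq k$, write $A_i(X_F)$ for the kernel of the degree map
$\CH_i(X_F)\to\Z$. If $X$ contains a linear space of dimension $r$, then $X$ is
$r$-trivial precisely when all the groups $A_i(X_F)$ with $i\le r$ vanish. By
the argument of Bloch--Srinivas \cite{BS} and Paranjape \cite{P}, recalled in
the Appendix, an $r$-trivial $X$ satisfies a relation with integer coefficients
\begin{equation}\label{eq1.1}
\Delta_X\sim Z_0\times P_0+\dots+Z_r\times P_r+\Gamma .
\end{equation}
Here $P_i$ is an $i$-cycle of degree one, $Z_i$ has codimension $i$, and
$\Gamma$ is supported on $T\times X$ with $T$ of codimension at least $r+1$.

Suppose now that $X$ is a hypersurface of degree $d\ge3$. Letting
(\ref{eq1.1}) act on Hodge cohomology gives the necessary condition
\begin{equation}\label{eq1.2}
n\ge(r+1)d .
\end{equation}
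With rational coefficients, (\ref{eq1.2}) is expected to be sufficient as
well, see \cite{P}. Esnault, Levine and Viehweg \cite{ELV} proved that
$A_i\otimes\Q=0$ for $i\le r$ when $n\ge\binom{r+d}{r+1}$, and Voisin \cite{V1}
verified the expectation for certain special hypersurfaces.

With integer coefficients no such statement holds for all $X$, even for $r=0$.
The groups $A_0(X_F)$ are killed by $d!$ when $n\ge d$, see \cite{CL}, but a
very general complex hypersurface of dimension $N\ge3$ and degree at least
$\log_2N+2$ is not $0$-trivial \cite{Sc}. The integral problem is therefore one
of existence: for which $d,n,r$ is there a smooth $r$-trivial hypersurface?
Voisin \cite{V2} and Colliot-Th\'el\`ene \cite{CT} found $0$-trivial cubics,
the latter in every dimension at least two. Very recently, $0$-trivial complex
hypersurfaces of every degree were constructed in \cite{A}. We know of no
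example in the literature with $d\ge4$ and $r\ge1$.

Theorem \ref{thmA} provides examples for every $d$ and $r$, defined over the
prime field, as soon as $n$ is about twice the bound (\ref{eq1.2}). Theorem
\ref{thmB} extends the construction to complete intersections. If the
characteristic may be chosen, the existence problem has a complete answer.
Indeed, Theorem \ref{thmC} applies to each of the infinitely many primes
$q\equiv d-1\pmod{d^2}$, so that \emph{a smooth $r$-trivial hypersurface of
degree $d\ge3$ in $\P^n$ exists over some field if and only if $n\ge(r+1)d$}.
We do not settle the range $(r+1)d\le n<(r+1)(2d-1)$ in characteristic zero,
nor do we treat complete intersections of unequal degrees.

In each case we show that $A_i(X_F)$ vanishes after inverting either of two
coprime integers. For zero-cycles on cubics this strategy appears in \cite{CT}.
Splitting $\CH_0$ by the characters of a finite abelian group, and comparing the
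pieces with quotient varieties, is a method of \cite{A}. The geometry of
equations with separated variables goes back to Shioda and Katsura \cite{SK}. To
reach cycles of positive dimension we combine these ideas with a Lefschetz
property of linear equations on a projective bundle, proved in Section
\ref{s2}. That property needs no smoothness, so the singularities of the
quotients play no role. Theorems \ref{thmA} and \ref{thmB} are proved in Section
\ref{s3}. In Section \ref{s4} one of the two coprime integers is supplied by the
characteristic, through the inseparability that underlies the unirationality of
Hermitian varieties \cite{Sh}, \cite{Sm}.

\section{Linear equations on a projective bundle}\label{s2}

Our notation for cycles follows \cite{F}. Schemes are of finite type over a
field $F$, and $\P(E)$ is the bundle of lines in $E$. A section $s$ of a vector
bundle of rank $c$ on a scheme $P$, with zero scheme $Z$, defines a homomorphism
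$$
s^!:\CH_{i+c}(P)\longrightarrow\CH_i(Z),
$$
namely the refined Gysin map of the zero section. No condition is imposed on the
dimension of $Z$. These maps, formed for $s$ and for its pull-backs, commute
with proper push-forward and flat pull-back \cite[Thm. 6.2]{F}. Composing $s^!$
with the push-forward to $P$ gives the top Chern class of the bundle.

\begin{lemma}\label{lemma2.1}
Let $\varphi:E\to G$ be a homomorphism of vector bundles of ranks $t$ and $c$ on
a scheme $B$. Let $s$ be the induced section of $G\otimes\cO(1)$ on $\P(E)$, and
$Z$ its zero scheme. Then $s^!:\CH_{i+c}(\P(E))\to\CH_i(Z)$ is onto for
$i\le t-c-1$.
\end{lemma}

\begin{proof}
Suppose that the statement holds over a closed subset $B_1$ of $B$ and over its
complement $B_2$. Given $\alpha\in\CH_i(Z)$, write its restriction over $B_2$ as
$s^!\delta_2$, and extend $\delta_2$ to a class $\delta$ on $\P(E)$. By the
localization sequence, $\alpha-s^!\delta$ comes from the part of $Z$ over $B_1$,
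and hence lies in the image of $s^!$. Thus the statement holds over $B$.

By Noetherian induction we may therefore assume that $B$ is integral, and
replace it by a non-empty open subset. So we may take $E$ and $G$ trivial and
$$
\varphi(x_1,\dots,x_t)=(x_1,\dots,x_\rho,0,\dots,0),\qquad\rho\le c .
$$
Then $Z=B\times\P^{t-1-\rho}$, and $\CH_i(Z)$ is generated by the classes
$[W\times\P^a]$, where $W$ is a subvariety of $B$ and $\dim W+a=i$. Since
$a+c\le i+c\le t-1$, there is a linear space $\P^{a+c}\subseteq\P^{t-1}$ meeting
$\P^{t-1-\rho}$ transversally. The excess intersection formula
\cite[Thm. 6.3]{F} gives
$$
s^![W\times\P^{a+c}]=c_1(\cO(1))^{c-\rho}\cap[W\times\P^{a+c-\rho}]
=[W\times\P^a],
$$
as required.
\end{proof}

Our equations will become linear after dividing by groups of roots of unity. As
$F$ need not contain these roots, we work with group schemes. Fix an integer $e$
invertible in $F$, and let $M$ be a quotient of $\mu_e^m$ acting on a scheme
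$Y$. The zero-cycles on $M$ form a ring under convolution, which embeds in the
group ring $\Z[M(\bar F)]$. This ring acts on the cycles of $Y$ and on
$\CH_i(Y)$: one defines $z\cdot\alpha$ as the push-forward of $z\times\alpha$
under the action $M\times Y\to Y$.

\begin{lemma}\label{lemma2.2}
Let $H_1,\dots,H_N$ be subgroup schemes of $M$ such that every complex character
of $M(\bar F)$ is trivial on some $H_\nu(\bar F)$. Then
$$
\CH_i(Y)[1/e]=\sum_\nu\,[H_\nu]\cdot\CH_i(Y)[1/e].
$$
\end{lemma}

\begin{proof}
Put $\epsilon_\nu=[H_\nu]/|H_\nu|$. Every character sends some $\epsilon_\nu$ to
$1$, and hence sends $\prod_\nu(1-\epsilon_\nu)$ to $0$. So this product is
zero. On expanding it we find that the $\epsilon_\nu$ generate the unit ideal.
\end{proof}

Now let $L_1,\dots,L_t$ be line bundles on a scheme $B$, and consider
\begin{equation}\label{eq2.1}
\psi:P=\P(L_1\oplus\dots\oplus L_t)\longrightarrow
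P'=\P(L_1^{e}\oplus\dots\oplus L_t^{e}),\qquad(v_j)\mapsto(v_j^{\otimes e}).
\end{equation}
This morphism is finite and flat of degree $e^{t-1}$, and
$\psi^*\cO(1)=\cO(e)$. The group $H=\mu_e^t/\mu_e$ acts on $P$ over $P'$ by
scaling the summands.

\begin{lemma}\label{lemma2.3}
Let $Z'$ be a closed subscheme of $P'$. Every cycle $\gamma$ on $\psi^{-1}(Z')$
satisfies $\psi^*\psi_*\gamma=[H]\cdot\gamma$.
\end{lemma}

\begin{proof}
An equality of cycles can be checked over $\bar F$. There $H$ is transitive on
the fibres of $\psi$, hence on the irreducible components of the inverse image
of any subvariety. An $H$-invariant cycle is therefore determined by its
push-forward. Both sides are invariant, and both push forward to
$e^{t-1}\psi_*\gamma$.
\end{proof}

The subgroups needed in Lemma \ref{lemma2.2} come from the following standard
fact.

\begin{lemma}\label{lemma2.4}
Let $a_1,\dots,a_m\in\Z/e$ with $m\ge he$. Then $\{1,\dots,m\}$ has $h$ disjoint
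non-empty subsets $S$, each with at most $e$ elements, such that
$\sum_{l\in S}a_l=0$.
\end{lemma}

\begin{proof}
Two of the $e+1$ partial sums $0,\ a_1,\ a_1+a_2,\ \dots,\ a_1+\dots+a_e$
coincide. This gives such a subset of $\{1,\dots,e\}$. Repeat with the next $e$
indices, and so on.
\end{proof}

\section{On equations with separated variables}\label{s3}

Throughout this section $f_1,\dots,f_c$ are forms of degree $d\ge3$ on an
$F$-vector space $V$. We regard them as a section $s$ of $\cO(d)^{\oplus c}$ on
$\P(V)$, with zero scheme $X$, and we put $t=r+c+1$. We give two conditions on
the shape of the $f_a$. For $i\le r$, the first forces $A_i(X)[1/d]=0$ and the
second forces $A_i(X)[1/(d-1)]=0$.

Both proofs use the following construction. Given a decomposition
$V=W_1\oplus\dots\oplus W_t$ with all $W_j\ne0$, let $B=\prod_j\P(W_j)$, and let
$L_j\subseteq W_j\otimes\cO_B$ be the tautological line bundle of the $j$-th
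factor. With $P$ as in (\ref{eq2.1}), the inclusion
$\bigoplus L_j\subseteq V\otimes\cO_B$ gives a proper morphism
$$
\beta:P\longrightarrow\P(V),\qquad\beta^*\cO(1)=\cO(1).
$$
It is $H$-equivariant, where $H$ acts on $\P(V)$ by scaling the $W_j$. It is
also onto on $K$-points for every field $K\supseteq F$: to lift
$(w_1,\dots,w_t)$, choose for each $j$ a $K$-rational line in $W_j$ containing
$w_j$. Hence every subvariety of $\P(V)$ is the birational image of a subvariety
of $P$, and
\begin{equation}\label{eq3.1}
\beta_*:\CH_i(\beta^{-1}(Y))\longrightarrow\CH_i(Y)\quad\text{is onto}
\end{equation}
for every locally closed subscheme $Y$ of $\P(V)$.

\begin{lemma}\label{lemma3.1}
Assume that $d\ne0$ in $F$, and that $V=V_1\oplus\dots\oplus V_m$ with all
$V_l\ne0$ and $m>(r+c)d$. If each $f_a$ is a sum of forms on the individual
$V_l$, then $A_i(X)[1/d]=0$ for $i\le r$.
\end{lemma}

\begin{proof}
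Take $e=d$. The group $M=\mu_d^m/\mu_d$ acts on $X$ by scaling the $V_l$. Its
characters correspond to the $m$-tuples $(a_l)$ in $\Z/d$ with sum zero. Given
such a tuple, Lemma \ref{lemma2.4} yields $r+c$ disjoint sets of indices with
sum zero. They use at most $(r+c)d<m$ indices, and the remaining indices also
have sum zero. We thus get a partition of $\{1,\dots,m\}$ into non-empty sets
$S_1,\dots,S_t$ with sum zero. Put $W_j=\bigoplus_{l\in S_j}V_l$. The given
character is trivial on the corresponding subgroup $H$ of $M$.

We claim that $[H]\cdot\CH_i(X)\subseteq s^!\CH_{i+c}(\P(V))$. Write
$f_a=\sum_jf_{a,j}$ with $f_{a,j}$ a form on $W_j$. Restricted to $L_j$, the
form $f_{a,j}$ is a linear map $L_j^d\to\cO_B$. Together these maps form a
homomorphism $\bigoplus L_j^d\to\cO_B^{\oplus c}$, and so a section $s'$ of
$\cO(1)^{\oplus c}$ on $P'$, which satisfies
$$
\psi^*s'=\beta^*s .
$$
In particular $\beta^{-1}(X)=\psi^{-1}(Z')$, where $Z'$ is the zero scheme of
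$s'$.

Let $\alpha\in\CH_i(X)$. By (\ref{eq3.1}), $\alpha=\beta_*\gamma$ for a class
$\gamma$ on $\beta^{-1}(X)$. As $i\le r=t-c-1$, Lemma \ref{lemma2.1} gives
$\delta\in\CH_{i+c}(P')$ with $\psi_*\gamma=(s')^!\delta$. By Lemma
\ref{lemma2.3},
\begin{equation}\label{eq3.2}
[H]\cdot\alpha=\beta_*\psi^*\psi_*\gamma=\beta_*\psi^*(s')^!\delta
=s^!(\beta_*\psi^*\delta),
\end{equation}
which proves the claim.

Lemma \ref{lemma2.2} now shows that the $\Z[1/d]$-module $\CH_i(X)[1/d]$ is
generated by the single class $s^![\P^{i+c}]$. This class has degree $d^c\ne0$,
so the degree map is injective on that module.
\end{proof}

\begin{lemma}\label{lemma3.2}
Assume that $d-1\ne0$ in $F$, and that $V$ has coordinates $x_1,\dots,x_m$ and
$y=(y_1,\dots,y_u)$, with $m\ge(r+c)(d-1)$ and $u\ge1$, in which
$$
f_a=\sum_{l=1}^m\ell_{a,l}(y)\,x_l^{d-1}+g_a(y),
$$
the $\ell_{a,l}$ being linear forms. Then $A_i(X)[1/(d-1)]=0$ for $i\le r$.
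\end{lemma}

\begin{proof}
Take $e=d-1$. The scheme $X$ contains the linear space $\Lambda=\{y=0\}$. Put
$U=\P(V)\setminus\Lambda$. The degree map is injective on $\CH_i(\Lambda)$, so
by the localization sequence it suffices to prove that
$\CH_i(X\cap U)[1/e]=0$.

The group $M=\mu_e^m$ acts on $X\cap U$ by scaling the $x_l$. Given a character
$(a_l)\in(\Z/e)^m$, choose disjoint non-empty sets $S_1,\dots,S_{t-1}$ with sum
zero, by Lemma \ref{lemma2.4}. For $j<t$ let $W_j$ be the coordinate subspace
belonging to the $x_l$ with $l\in S_j$. Let $W_t$ belong to all the other
coordinates, including $y$. Normalizing its last entry to $1$, we view
$H=\mu_e^t/\mu_e$ as a subgroup of $M$, on which the given character is trivial.
By Lemma \ref{lemma2.2} it remains to show that $[H]$ kills $\CH_i(X\cap U)$.

For $v_j\in W_j$ we have
$$
f_a(v_1+\dots+v_t)=\sum_{j<t}f_{a,j}(v_j,v_t)+f_{a,t}(v_t),
$$
where $f_{a,j}$ has bidegree $(e,1)$ for $j<t$ and $f_{a,t}$ has degree $e+1$.
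For every $j\le t$, the form $f_{a,j}$ thus restricts to a linear map
$L_j^e\otimes L_t\to\cO_B$. We obtain a homomorphism
$$
\bigoplus_jL_j^e\longrightarrow G=(L_t^{-1})^{\oplus c},
$$
and a section $s'$ of $G\otimes\cO(1)$ on $P'$, with zero scheme $Z'$. Let
$\lambda$ be the section of $L_t\otimes\cO(1)$ on $P$ given by the projection
$\cO(-1)\to L_t$. Then
$$
\lambda\cdot\psi^*s'=\beta^*s .
$$
On $\beta^{-1}(U)$ we have $v_t\ne0$, so $\lambda$ is nowhere zero there and
identifies $\psi^*s'$ with $\beta^*s$. In particular $\beta^{-1}(X\cap U)$ is an
open subscheme of $\psi^{-1}(Z')$.

Let $\alpha\in\CH_i(X\cap U)$. Lift it by (\ref{eq3.1}), and extend the lift to
a class $\gamma$ on $\psi^{-1}(Z')$. Lemmas \ref{lemma2.1} and \ref{lemma2.3}
give $[H]\cdot\gamma=\psi^*(s')^!\delta$ for some $\delta\in\CH_{i+c}(P')$.
Restricting to $\beta^{-1}(U)$ and pushing forward, we find as in (\ref{eq3.2})
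that $[H]\cdot\alpha\in s^!\CH_{i+c}(U)$. But $U$ is a vector bundle of rank $m$
over $\P^{u-1}$, and $m\ge2(r+c)>i+c$. Hence $\CH_{i+c}(U)=0$.
\end{proof}

The hypotheses of both lemmas persist under extension of the ground field, and
one smooth variety can satisfy both. This leads to the following explicit form
of Theorem \ref{thmA}.

\begin{theorem}\label{thm3.1}
Assume that $d(d-1)\ne0$ in $k$, and put $m=(r+1)(d-1)$. Let $g(w)$ be a form of
degree $d$ over $k$, in at least one variable, whose partial derivatives have no
common non-trivial zero over $\bar k$. Then the hypersurface $X$ of equation
\begin{equation}\label{eq3.3}
\sum_{l=1}^m\bigl(x_l^{d-1}y_l+y_l^d\bigr)+z_0^d+\dots+z_r^d+g(w)=0
\end{equation}
is smooth and $r$-trivial.
\end{theorem}

\begin{proof}
The partial derivatives $(d-1)x^{d-2}y$ and $x^{d-1}+dy^{d-1}$ of
$x^{d-1}y+y^d$ vanish together only at the origin. Hence $X$ is smooth.

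Equation (\ref{eq3.3}) is a sum of $m+r+2=(r+1)d+1$ forms in separate variables,
so Lemma \ref{lemma3.1} applies with $c=1$. Lemma \ref{lemma3.2} applies as
well, with $y$ standing for all the variables other than the $x_l$. Thus, for
$F\supseteq k$ and $i\le r$, each element of $A_i(X_F)$ is killed by a power of
$d$ and by a power of $d-1$, and so is zero. The degree map is onto because $X$
contains a linear space of dimension $m-1\ge r$.
\end{proof}

Equation (\ref{eq3.3}) has $2m+r+1=(r+1)(2d-1)$ variables besides $w$. Taking
for $g$ a Fermat form, or the equation of a given smooth hypersurface, we obtain
the two assertions of Theorem \ref{thmA}.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $m=(r+c)(d-1)$ and $h=n+1-(c+1)m$. The hypothesis on $n$ says that
$h\ge r+c+1$. Name the coordinates of $\P^n$ as $x_l$, $y_{a,l}$ and $z_j$,
where $1\le l\le m$, $1\le a\le c$ and $1\le j\le h$. Let $X$ be defined by
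$$
f_a=\sum_{l=1}^my_{a,l}\,x_l^{d-1}+g_a,\qquad1\le a\le c,
$$
where each $g_a$ is a linear combination of all the $y_{b,l}^d$ and $z_j^d$.

Along $\Lambda=\{y=z=0\}$ the differentials $df_a=\sum_lx_l^{d-1}dy_{a,l}$ are
independent. Let $T$ be the affine space of coefficients of the $g_a$. At a
point outside $\Lambda$, the equations $f_a=0$ are $c$ independent affine-linear
conditions on $T$. They therefore define a smooth subscheme of codimension $c$
of $(\P^n\setminus\Lambda)\times T$. By generic smoothness, $X$ is a smooth
complete intersection for all coefficients in a dense open subset of $T$, and we
choose a $\Q$-point of this subset.

The variables fall into the blocks $\{x_l,y_{1,l},\dots,y_{c,l}\}$ and
$\{z_j\}$, of which there are $m+h>(r+c)d$. Hence Lemmas \ref{lemma3.1} and
\ref{lemma3.2} both apply, and $A_i(X_F)=0$ for $i\le r$ and every
$F\supseteq\Q$. Since $\dim\Lambda=m-1\ge r$, the variety $X$ is $r$-trivial.
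\end{proof}

\section{Cycles on a Hermitian variety}\label{s4}

Our goal here is Theorem \ref{thmC}. Let $q$ be a power of a prime $p$, let
$k\supseteq\fq$, and let $\cH\subseteq\P^n_k$ be the Hermitian variety
$X_0^{q+1}+\dots+X_n^{q+1}=0$. For a Fermat equation, Lemma \ref{lemma3.1}
already covers the whole range (\ref{eq1.2}). What we need is a substitute for
Lemma \ref{lemma3.2} that requires no additional variables.

Put $m=\lfloor(n+1)/2\rfloor$. Non-degenerate Hermitian forms of the same rank
over $\fq$ are equivalent, so in suitable coordinates $\cH$ has equation
\begin{equation}\label{eq4.1}
\sum_{l=1}^m\bigl(x_l^qy_l+x_ly_l^q\bigr)+z^{q+1}=0,
\end{equation}
where the variable $z$ is omitted if $n$ is odd.

\begin{lemma}\label{lemma4.1}
For every field $F\supseteq k$ and every $i\le m-2$, we have
$A_i(\cH_F)[1/p]=0$.
\end{lemma}

\begin{proof}
The variety $\cH_F$ contains $\Lambda=\{y=z=0\}$. As in Lemma \ref{lemma3.2}, it
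suffices to show that $\CH_i(Y)[1/p]=0$ for $Y=\cH_F\setminus\Lambda$. Let
$\pi:Y\to\P^{n-m}$ be the projection to the coordinates $(y:z)$.

Consider a point $b=(y:z)$ of the scheme $\P^{n-m}$, with residue field $K$. The
fibre $Y_b$ is the subscheme of $\A^m_K$ defined by (\ref{eq4.1}). It is empty
if $y=0$. Otherwise, over $K'=K(y_1^{1/q},\dots,y_m^{1/q})$, it has equation
$$
u^q+v+z^{q+1}=0,\qquad\text{where}\quad
u=\sum_ly_l^{1/q}x_l,\quad v=\sum_ly_l^qx_l .
$$
If the non-zero linear forms $u$ and $v$ are independent, this is an affine
space $\A^{m-1}$. If they are proportional, it is the product of $\A^{m-1}$ with
a finite scheme. In either case its Chow groups vanish in dimensions below
$m-1$. Since $[K':K]$ is a power of $p$, we get
\begin{equation}\label{eq4.2}
\CH_j(Y_b)[1/p]=0\qquad\text{for }j\le m-2 .
\end{equation}

Now let $W\subseteq Y$ be a subvariety of dimension $i$, and let $b$ be the
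generic point of the closure $T$ of $\pi(W)$. The fibre $W_b$ has dimension at
most $i$. By (\ref{eq4.2}), some multiple $p^\nu[W]$ is rationally equivalent to
a cycle lying over a proper closed subset of $T$. Induction on $\dim T$ shows
that $[W]=0$ in $\CH_i(Y)[1/p]$.
\end{proof}

\begin{theorem}\label{thm4.1}
Let $q+1=de$ with $d\ge3$ and $\gcd(d,e)=1$. If $n\ge(r+1)d$, then the Fermat
hypersurface $X$ of degree $d$ in $\P^n_k$ is $r$-trivial.
\end{theorem}

\begin{proof}
Let $F\supseteq k$, $i\le r$ and $\alpha\in A_i(X_F)$. Lemma \ref{lemma3.1},
applied with $n+1$ summands of dimension one, shows that a power of $d$ kills
$\alpha$.

Raising the coordinates to the $e$-th power defines a finite flat morphism
$\theta:\cH\to X$ of degree $e^n$, with $\theta^*\cO(1)=\cO(e)$. By the
projection formula, $\theta^*\alpha$ has degree zero. From $n\ge3(r+1)$ we get
$m\ge r+2$, so a power of $p$ kills $\theta^*\alpha$ by Lemma \ref{lemma4.1}. As
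$\theta_*\theta^*\alpha=e^n\alpha$, a power of $pe$ kills $\alpha$. The integers
$d$ and $pe$ are coprime, whence $\alpha=0$.

Finally, choose $\eta\in\fq$ with $\eta^{q+1}=-1$. Imposing
$X_{2j}=\eta^eX_{2j+1}$ for $0\le j\le r$, and setting the other coordinates
equal to zero, defines a linear space of dimension $r$ in $X$. Hence the degree
map is onto.
\end{proof}

The converse is the bound (\ref{eq1.2}), which is proved in the Appendix. This
establishes Theorem \ref{thmC}.

\section{Examples}\label{s5}

We spell out the case of one-cycles on quartics, and then a consequence of Lemma
\ref{lemma3.1} for diagonal equations.

\begin{example}\label{ex5.1}
Take $d=4$ and $r=1$ in Theorem \ref{thm3.1}. Over any field of characteristic
different from $2$ and $3$, the quartic
$$
\sum_{l=1}^6\bigl(x_l^3y_l+y_l^4\bigr)+z_0^4+z_1^4+z_2^4=0
$$
in $\P^{14}$ is smooth, and its groups $\CH_0$ and $\CH_1$ are infinite cyclic,
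generated by a point and a line. In particular these groups are finitely
generated and torsion free over every number field.
\end{example}

\begin{example}\label{ex5.2}
Over $\mathbf F_9$ the Fermat quartic is a Hermitian variety. By Theorem
\ref{thmC} it is $1$-trivial in $\P^n$ for all $n\ge8$, while in $\P^7$ it is
$0$-trivial but not $1$-trivial. In the latter case it contains a line, and
Lemma \ref{lemma4.1} applies with $m=4$. Hence $\CH_1(\cH_F)$ has a non-zero
element of order $3$ for some field $F$. So the bound (\ref{eq1.2}) can be forced
by torsion alone.
\end{example}

\begin{example}\label{ex5.3}
Let $X\subseteq\P^n$ be defined by $c$ diagonal forms of degree $d$, with
arbitrary coefficients in a field where $d\ne0$. If $n\ge(r+c)d$, then Lemma
\ref{lemma3.1} and its proof give $\CH_i(X)[1/d]\cong\Z[1/d]$ for $i\le r$. Thus
a complex Fermat hypersurface in the range (\ref{eq1.2}) can fail to be
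$r$-trivial only at primes dividing its degree.
\end{example}

\begin{remark}\label{rem5.1}
If $(r+1)(2d-1)\le n\le2^{d-2}+1$, then the family of smooth complex
hypersurfaces of degree $d$ in $\P^n$ has $r$-trivial members by Theorem
\ref{thmA}, although by \cite{Sc} its very general member is not even
$0$-trivial.
\end{remark}

\section{Appendix}\label{s6}

It remains to justify (\ref{eq1.1}) and (\ref{eq1.2}). The first argument is
that of \cite{BS} and \cite{P}, carried out with integer coefficients.

\begin{lemma}\label{lemma6.1}
If $X$ is $r$-trivial, then (\ref{eq1.1}) holds.
\end{lemma}

\begin{proof}
Let $N=\dim X$, and choose $i$-cycles $P_i$ of degree one on $X$ for $i\le r$.
Start with $\Gamma_0=\Delta_X$ and $T_0=X$. Suppose that $i\le r$ and that
$\Gamma_i$ is an $N$-cycle on $T_i\times X$, with $\dim T_i\le N-i$. For each
component $C$ of $T_i$ of dimension $N-i$, the restriction of $\Gamma_i$ to
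$X_{k(C)}$ is an $i$-cycle, and so is rationally equivalent to $n_CP_i$ for some
integer $n_C$. Put $Z_i=\sum n_C[C]$. Spreading out these equivalences, we see
that $\Gamma_i-Z_i\times P_i$ is rationally equivalent to a cycle $\Gamma_{i+1}$
on $T_{i+1}\times X$, with $\dim T_{i+1}\le N-i-1$. We take
$\Gamma=\Gamma_{r+1}$.
\end{proof}

\begin{lemma}\label{lemma6.2}
If a smooth hypersurface $X\subseteq\P^n$ of degree $d\ge3$ is $r$-trivial, then
$n\ge(r+1)d$.
\end{lemma}

\begin{proof}
We may assume that $k$ is algebraically closed. In any characteristic, Chow
correspondences act on the groups $H^b(X,\Omega^a)$ through their cycle classes,
and the diagonal acts as the identity \cite{CR}. A correspondence of degree zero
whose support projects to a subset of codimension at least $r+1$ in the target
acts as zero when $a\le r$ \cite[Prop. 3.2.2]{CR}.

Let (\ref{eq1.1}) act from the second factor to the first. The term
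$Z_i\times P_i$ acts by $\xi\mapsto\bigl(\int\xi\cup[P_i]\bigr)[Z_i]$. This has
rank at most one on $H^i(X,\Omega^i)$ and is zero on the other Hodge groups.
Therefore
\begin{equation}\label{eq6.1}
\sum_b\dim H^b(X,\Omega^a)\le1\qquad\text{for }a\le r .
\end{equation}

The Hodge numbers of a smooth hypersurface depend only on $d$ and $n$, and not
on the characteristic \cite{D}. Computing them on the complex Fermat
hypersurface, we find for $0\le a\le n-1$ that the sum in (\ref{eq6.1}) equals
$1+\nu_a$, where $\nu_a$ is the number of $(n+1)$-tuples of integers in
$[1,d-1]$ with sum $(a+1)d$. For $a=\lfloor n/d\rfloor$ we have
$$
n+1\le(a+1)d\le n+d\le(n+1)(d-1),
$$
so that $\nu_a>0$. Hence $\lfloor n/d\rfloor>r$, which is the assertion.
\end{proof}

\end{document}
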